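\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{\wedge}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\dl}{d^{\Lambda}}
\newcommand{\ds}{d^{*}}
\newcommand{\dls}{d^{\Lambda *}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{\bf Symplectic Hodge Theory from a\\ Product of Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tseng and Yau that the $d+\dl$ and
$d\dl$ cohomologies of a compact symplectic manifold are finite dimensional and
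have unique harmonic representatives. The fourth-order operators of earlier
proofs are replaced by second-order ones, which are products of two Dirac-type
operators up to lower-order terms and so are elliptic by inspection. The
Lefschetz decomposition and the duality of the two cohomologies are derived as
well.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact symplectic manifold $(M^{2n},\om)$ carries two anticommuting
differentials: the exterior derivative $d$, and the operator $\dl=d\La-\La d$
studied by Brylinski \cite{Br}, where $\La$ is contraction with the Poisson
bivector. Out of these, Tseng and Yau \cite{TY1} built the cohomologies
\[
H^k_{d+\dl}(M)=\frac{\ker d\cap\ker\dl\cap\Om^k}{d\dl\,\Om^k}~,\qquad
H^k_{d\dl}(M)=\frac{\ker d\dl\cap\Om^k}{d\,\Om^{k-1}+\dl\Om^{k+1}}~.
\]
Their main result is a Hodge theorem for each \cite[Theorems 3.5 and
3.16]{TY1}. For the first cohomology it asserts an orthogonal decomposition of
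smooth forms,
\begin{equation}\label{intro}
\Om^k=\CH^k_{d+\dl}\oplus d\dl\,\Om^k\oplus
\bigl(\ds\Om^{k+1}+\dls\Om^{k-1}\bigr)~,
\end{equation}
in which the harmonic space $\CH^k_{d+\dl}$ is finite dimensional and
isomorphic to $H^k_{d+\dl}(M)$.

The obstacle to proving this is that $d\dl$ has order two while $d$ and $\dl$
have order one, so that the obvious Laplacian fails to be elliptic. The proofs
known to us all get around it by going up to order four. Tseng and Yau adapt
the operator of Kodaira and Spencer \cite{KS,Sch} from complex geometry. They
check that its kernel is the harmonic space, and they compute its symbol with
the help of an almost complex structure, a unitary frame and the K\"ahler
identities. Machon \cite{Ma} does the same with a fourth-order operator that
commutes with the Lefschetz operators. Alternatively, one can prove that the
relevant symbol sequence is exact and then use the fourth-order operator that
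Varouchas \cite{Va} attaches to such a complex; see \cite{HP} for the
construction and \cite{TY2,TTY} for symplectic elliptic complexes. Finiteness
of the cohomologies can also be reduced algebraically to that of de Rham
cohomology \cite{TTY,AT}, but these reductions do not yield \eqref{intro}.

Our proof rests on two observations. The first is that there is no need for an
elliptic operator whose \emph{kernel} is the harmonic space. It is enough to
have one whose \emph{image} lies in the sum of the last two terms of
\eqref{intro}. In particular, it need not be positive or preserve degrees. The
second is that this freedom allows the choice
\begin{equation}\label{introF}
d\dl+(d\dl)^*+\ds\dl+\dls d\;=\;(d+\ds)(\dl-\dls)+(d\dls+\dls d)~.
\end{equation}
On the left, one sees where the image lies. On the right, one sees that the
operator is elliptic: the two factors are of Dirac type, and the last bracket
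has order at most one because one-forms anticommute.

The analytic input is the textbook theorem on self-adjoint elliptic operators,
which the earlier proofs of \eqref{intro} use too. Beyond it we need no
fourth-order operator, no identification of a kernel, no exact sequence of
symbols, and no almost complex structure. The proof works for every Riemannian
metric.

Two precedents should be named. The Kodaira--Spencer and Tseng--Yau operators
are, to top order, products of two Laplacians with their factors reordered, and
\eqref{introF} applies the same device to the Dirac operators. Also, the
vanishing of the symbol of $d\dls+\dls d$ is one of the K\"ahler relations used
in \cite{TY1}. We have not found the operator \eqref{introF}, or this use of
it, in the literature.

Section 2 collects standard material and makes the first observation precise.
Section 3 proves the two Hodge theorems, and then recovers the accompanying
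results of \cite{TY1} on Lefschetz decomposition, primitive cohomology and
duality. No result of \cite{TY1} is assumed. Section 4 contains two remarks,
one of them on complex manifolds.

\section{Preliminaries}

Throughout, $(M,\om)$ is a compact symplectic manifold of dimension $2n$
without boundary, and $\Om=\bigoplus_k\Om^k$ is its space of smooth real forms.

\subsection{The differential operators}

Let $L=\om\w{}$. In Darboux coordinates, with $\om=\sum dp_j\w dq_j$, write
$\iota_{p_j},\iota_{q_j}$ for contraction with the coordinate vector fields.
Then $\La=\sum\iota_{q_j}\iota_{p_j}$. Since
$[dp_j\w{},\La]=-\iota_{q_j}$ and $[dq_j\w{},\La]=\iota_{p_j}$, we have
\begin{equation}\label{local}
\dl=[d,\La]=\sum_j\Bigl(\iota_{p_j}\frac{\pa}{\pa q_j}
-\iota_{q_j}\frac{\pa}{\pa p_j}\Bigr)~,
\end{equation}
with the derivatives acting on coefficients. Contractions anticommute and
derivatives commute, so $(\dl)^2=0$. Also $d\dl=-d\La d=-\dl d$. Thus
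\begin{equation}\label{anti}
d^2=(\dl)^2=d\dl+\dl d=0~.
\end{equation}

\subsection{Adjoints and symbols}

Fix any Riemannian metric $g$. It gives $\Om$ an $L^2$ inner product, in which
different degrees are orthogonal. A superscript $*$ denotes the adjoint (the
formal adjoint, for a differential operator), and orthogonal complements are
always taken inside $\Om$. In particular $(\im T)^\perp=\ker T^*$ for every
differential operator $T$.

The principal symbol $\sigma$ at a covector $\xi$ is obtained by substituting
$i\xi_j$ for $\pa/\pa x^j$ in the top-order part. It respects products and
adjoints. For a covector $\alpha$, let $e_\alpha=\alpha\w{}$. Its adjoint
$e_\alpha^*$ is contraction with the $g$-dual vector, and
$e_\alpha e_\alpha^*+e_\alpha^*e_\alpha=|\alpha|^2$.

\begin{lem}\label{symbols}
The operators $d+\ds$ and $\dl-\dls$ are elliptic, and $K=d\dls+\dls d$ has
order at most one.
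\end{lem}

\begin{proof}
Given $\xi\neq0$, define the vector $X$ by $\iota_X\om=\xi$ and put
$\eta=g(X,\cdot\,)\neq0$. Then $\sigma(d)=ie_\xi$, and
$\sigma(\dl)=i\iota_X=ie_\eta^*$ by \eqref{local}. Hence
$\sigma(d+\ds)=i(e_\xi-e_\xi^*)$ has square $|\xi|^2$, and
$\sigma(\dl-\dls)=i(e_\eta^*+e_\eta)$ has square $-|\eta|^2$. The second-order
symbol of $K$ is $e_\xi e_\eta+e_\eta e_\xi=0$.
\end{proof}

\subsection{Images of elliptic operators}

We quote the following from elliptic theory; see \cite[Chapter IV, \S4]{We} or
\cite[Chapter III, \S5]{LM}. \emph{If $F$ is a formally self-adjoint elliptic
differential operator on the smooth sections of a vector bundle over a compact
manifold without boundary, then $\ker F$ is finite dimensional, and the space
of smooth sections is the orthogonal sum $\ker F\oplus\im F$.} We use it
through an elementary consequence.

\begin{lem}\label{image}
Suppose that a linear subspace $V\subset\Om$ contains the image of a formally
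self-adjoint elliptic operator $F:\Om\to\Om$. Then $V^\perp$ is finite
dimensional and $\Om=V^\perp\oplus V$.
\end{lem}

\begin{proof}
Let $N=\ker F$. From $\Om=N\oplus\im F$ and $\im F\subset V$ we get
$V=(V\cap N)\oplus\im F$. So $V^\perp$ is the orthogonal complement of
$V\cap N$ in the finite-dimensional space $N$, and
$\Om=V^\perp\oplus(V\cap N)\oplus\im F$.
\end{proof}

\section{Symplectic cohomologies}

We treat the two cohomologies in turn, and then the properties that they share.

\subsection{$d+\dl$ cohomology}

\begin{dfn}
The space of \emph{$(d+\dl)$-harmonic} forms is
\[
\CH_{d+\dl}=\ker d\cap\ker\dl\cap\ker(d\dl)^*~.
\]
\end{dfn}

Pairing with the form itself shows that this is the kernel of the Laplacian
$d\dl(d\dl)^*+\lambda(\ds d+\dls\dl)$ of \cite{TY1}, for any $\lambda>0$.

\begin{thm}\label{main}
For every Riemannian metric on the compact symplectic manifold $(M,\om)$ and
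every degree $k$:
\begin{itemize}
\item[{\rm(i)}] $\CH^k_{d+\dl}$ is finite dimensional;
\item[{\rm(ii)}]
$\Om^k=\CH^k_{d+\dl}\oplus d\dl\,\Om^k\oplus(\ds\Om^{k+1}+\dls\Om^{k-1})$,
and the sum is orthogonal;
\item[{\rm(iii)}] taking cohomology classes is an isomorphism
$\CH^k_{d+\dl}\to H^k_{d+\dl}(M)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $V=\im d\dl+\im\ds+\im\dls$, so that $V^\perp=\CH_{d+\dl}$. The operator
\[
F=d\dl+(d\dl)^*+\ds\dl+\dls d
\]
is formally self-adjoint. Its image lies in $V$, term by term, because
$(d\dl)^*=\dls\ds$. By \eqref{anti} we also have $(d\dl)^*=-\ds\dls$, and
therefore
\[
F=(d+\ds)(\dl-\dls)+K~.
\]
So $F$ is elliptic by Lemma \ref{symbols}. Lemma \ref{image} now gives (i) and
$\Om=\CH_{d+\dl}\oplus V$.

Both $d$ and $\dl$ annihilate $\im d\dl$, so this space is orthogonal to
$\im\ds+\im\dls$. All of these spaces are graded, and (ii) follows. Finally,
\[
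\ker d\cap\ker\dl=(\im\ds+\im\dls)^\perp=\CH_{d+\dl}\oplus\im d\dl
\]
by (ii), which proves (iii).
\end{proof}

\subsection{$d\dl$ cohomology}

The same product of Dirac operators serves here, with $-K^*$ in place of $K$.

\begin{dfn}
The space of \emph{$d\dl$-harmonic} forms is
\[
\CH_{d\dl}=\ker d\dl\cap\ker\ds\cap\ker\dls~.
\]
\end{dfn}

This is likewise the kernel of $(d\dl)^*d\dl+\lambda(d\ds+\dl\dls)$ for any
$\lambda>0$.

\begin{thm}\label{main2}
For every Riemannian metric on $(M,\om)$ and every degree $k$:
\begin{itemize}
\item[{\rm(i)}] $\CH^k_{d\dl}$ is finite dimensional;
\item[{\rm(ii)}]
$\Om^k=\CH^k_{d\dl}\oplus(d\,\Om^{k-1}+\dl\Om^{k+1})\oplus(d\dl)^*\Om^k$,
and the sum is orthogonal;
\item[{\rm(iii)}] taking cohomology classes is an isomorphism
$\CH^k_{d\dl}\to H^k_{d\dl}(M)$.
\end{itemize}
\end{thm}

\begin{proof}
The operator
\[
d\dl+(d\dl)^*-d\dls-\dl\ds=(d+\ds)(\dl-\dls)-K^*
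\]
is formally self-adjoint, and it is elliptic by Lemma \ref{symbols}. Its image
lies in $V=\im d+\im\dl+\im(d\dl)^*$, and $V^\perp=\CH_{d\dl}$. Lemma
\ref{image} gives (i) and, since $d\dl$ annihilates $\im d+\im\dl$, also (ii).
Then $\ker d\dl=(\im(d\dl)^*)^\perp=\CH_{d\dl}\oplus(\im d+\im\dl)$, which
proves (iii).
\end{proof}

\begin{cor}
Both $H^k_{d+\dl}(M)$ and $H^k_{d\dl}(M)$ are finite dimensional, and each of
their classes has exactly one harmonic representative.
\end{cor}

This completes the Hodge theory. The next two subsections need no further
analysis. They follow the lines of \cite{TY1}, in condensed form, and are
included so that the theorem is obtained with all its complements.

\subsection{Lefschetz decomposition and primitive cohomologies}

Let $\CP=\ker\La$ be the space of primitive forms, and let $H$ act on $\Om^k$
as $n-k$. We recall some pointwise linear algebra (\cite{Weil},
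\cite[Chapter V]{We}). One has $[\La,L]=H$ and
\[
\Om^k=\bigoplus_{r\geq\max(0,k-n)}L^r\,\CP^{k-2r}~,
\]
and $L^r$ is injective on $\CP^s$ for $r\leq n-s$. Each primitive component of
a $k$-form is obtained from it by applying a polynomial in $L$ and $\La$. If
$g$ is \emph{compatible} with $\om$, that is, $g=\om(\cdot,J\,\cdot)$ for an
almost complex structure $J$, then $\La=L^*$.

From $d\om=0$ and \eqref{local} we read off
\begin{equation}\label{comm}
[d,L]=0~,\qquad[d,\La]=\dl~,\qquad[\dl,L]=d~,\qquad[\dl,\La]=0~.
\end{equation}
Together with \eqref{anti}, these show that $d\dl$ commutes with $L$ and $\La$.

Let $\bullet$ stand for $d+\dl$ or $d\dl$, and write $H_\bullet(M)=Z/Y$ as in
the Introduction. Define $PH^k_\bullet(M)=(Z\cap\CP^k)/(Y\cap\CP^k)$ and
$P\CH^k_\bullet=\CH_\bullet\cap\CP^k$.

\begin{thm}\label{lef}
For both cohomologies:
\begin{itemize}
\item[{\rm(i)}] $H^k_\bullet(M)=\bigoplus_rL^r\,PH^{k-2r}_\bullet(M)$;
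\item[{\rm(ii)}] $L^{n-k}:H^k_\bullet(M)\to H^{2n-k}_\bullet(M)$ is an
isomorphism for $k\leq n$.
\end{itemize}
For a compatible metric, the same holds with $\CH_\bullet$ and $P\CH_\bullet$
in place of $H_\bullet(M)$ and $PH_\bullet(M)$.
\end{thm}

\begin{proof}
Call a graded subspace $U\subset\Om$ invariant if $L$ and $\La$ preserve it.
Such a space contains the primitive components of its elements, so
$U^k=\bigoplus_rL^r(U\cap\CP^{k-2r})$. For $k\leq n$, the map $L^{n-k}$
therefore carries $U^k$ isomorphically onto $U^{2n-k}$, summand by summand.

By \eqref{comm}, the spaces $\ker d\cap\ker\dl$ and $\im d+\im\dl$ are
invariant, and so are the kernel and image of $d\dl$. Thus $Z$ and $Y$ are
invariant in both cases, and (i) and (ii) follow on passing to the quotient. If
$\La=L^*$, then $Y^\perp$ is invariant too, and hence so is
$\CH_\bullet=Z\cap Y^\perp$.
\end{proof}

The primitive cohomologies can be computed without leaving $\CP$.

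\begin{prop}
For $k\leq n$,
\[
PH^k_{d+\dl}(M)=\frac{\ker d\cap\CP^k}{d\dl\,\CP^k}~,\qquad
PH^k_{d\dl}(M)=\frac{\ker d\dl\cap\CP^k}
{(d+LH^{-1}\dl)\CP^{k-1}+\dl\CP^{k+1}}~.
\]
For a compatible metric, a primitive form $B$ is $(d+\dl)$-harmonic exactly
when $dB=(d\dl)^*B=0$, and $d\dl$-harmonic exactly when $d\dl B=\dls B=0$.
\end{prop}

\begin{proof}
Let $\Pi$ be the projection of $\Om=\CP\oplus L\Om$ onto $\CP$. In each degree
it is a polynomial in $L$ and $\La$, so $Y\cap\CP=\Pi Y$ and $\Pi$ commutes
with $d\dl$. As $\dl B=-\La dB$ for primitive $B$, the first formula follows.

For the second, $dL=Ld$ and $\dl L=L\dl+d$ give
$\Pi(\im d+\im\dl)=\Pi d\,\CP+\Pi\dl\CP$. Here $\dl\CP\subset\CP$ by
\eqref{comm}. For $B\in\CP^{k-1}$ we have $\Pi dB=dB+LH^{-1}\dl B$, because
the right side differs from $dB$ by an element of $L\Om$, and $\La$ sends it to
$-\dl B+\dl B=0$.

The last assertion follows from $\dl B=-\La dB$ and $\ds B=\La\dls B$. The
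latter comes from the adjoint of $[\dl,L]=d$.
\end{proof}

\subsection{Duality}

\begin{prop}
For any metric, the Hodge star maps $\CH^k_{d+\dl}$ isomorphically onto
$\CH^{2n-k}_{d\dl}$. The integral $\int_MA\w A'$ defines a perfect pairing
between $H^k_{d+\dl}(M)$ and $H^{2n-k}_{d\dl}(M)$.
\end{prop}

\begin{proof}
Contractions are antiderivations and forms of degree $2n+1$ vanish, so
$\La A\w A'=A\w\La A'$ whenever $\deg A+\deg A'=2n+2$. With Stokes' theorem,
this gives
\[
\int_MTA\w A'=\pm\int_MA\w TA'\qquad\text{for } T=d,\ \dl,\ d\dl~,
\]
the sign depending only on $T$ and the degrees. Hence the pairing descends to
cohomology, and $T^*=\pm{*}\,T\,{*}$ in each degree. So $*$ interchanges the
equations defining the two harmonic spaces. The pairing is perfect by Theorems
\ref{main} and \ref{main2}, since $\int_MA\w *A=\|A\|^2$.
\end{proof}

\section{Discussion}

The proof of Theorem \ref{main} never determines $\ker F$. If one does want the
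harmonic space as the kernel of an elliptic operator on $\Om^k$, order two is
still enough. Take
\[
E=d\dl+(d\dl)^*+\ds d+\dls\dl~,
\]
which is formally self-adjoint, preserves degrees and annihilates
$\CH_{d+\dl}$. Suppose that $EA=0$. The first term of $EA$ is orthogonal to the
other three by \eqref{anti}, so $d\dl A=0$. Pairing $EA$ with $A$ then gives
$dA=\dl A=0$, and what remains is $(d\dl)^*A=0$. Thus $\ker E=\CH_{d+\dl}$. The
symbols also satisfy \eqref{anti}, so the same reasoning shows that a vector in
$\ker\sigma(E)$ is annihilated by the symbols of $d$, $\dl$ and $(d\dl)^*$. It
is then annihilated by $\sigma(F)$ and must vanish. Hence $E$ is elliptic.

Finally, Theorems \ref{main} and \ref{main2} use only \eqref{anti} and Lemma
\ref{symbols}. Both hold for the pair $(\pa,\bpa)$ on a compact Hermitian
manifold. There the symbols are $ie_{\xi^{1,0}}$ and $ie_{\xi^{0,1}}$, and
$\pa\bpa^*+\bpa^*\pa$ has order at most one because $\xi^{1,0}$ and
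$\xi^{0,1}$ are orthogonal. The operator
\[
\pa\bpa+(\pa\bpa)^*+\pa^*\bpa+\bpa^*\pa
=(\pa+\pa^*)(\bpa-\bpa^*)+(\pa\bpa^*+\bpa^*\pa)
\]
therefore gives the known Hodge decomposition for Bott--Chern cohomology
\cite{KS,Sch} by the same argument, and the analogue of the operator in Theorem
\ref{main2} does so for Aeppli cohomology.

\end{document}
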